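\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{prop}[thm]{\bfseries Proposition}
\newtheorem{prob}[thm]{\bfseries Problem}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Ex}{{\mathbb E}}
\def\Code{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\FF{{\mathcal F}}

\newenvironment{prooof}{\medskip
\noindent{\scshape Proof:}}{\quad $\Box$\medskip}

\title{A packing problem for large subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small{\em Abstract:}\enskip
Let $P(n,k,t)$ be the largest number of $k$-subsets of an $n$-element set such that no $t$-set lies in two of them. Erd\H os and Hanani conjectured, and R\"odl proved, that $P(n,k,t)=(1-o(1))\binom nt/\binom kt$ when $k$ and $t$ are fixed and $n\to\infty$.}

{\small
Here we show that the same formula holds uniformly for all $t\leq k\leq n^{1/(100\log\log n)}$. For $t$ near $k/2$ the natural limit of R\"odl's method is $k=O(\log\log n)$. Our proof is short and uses Reed--Solomon codes in place of the nibble. If $t\le k^{1-\delta}$, or if $k-t$ is fixed, then $k$ may be a power of $n$. For fixed distance, we also extend the theorem of Bollob\'as, F\"uredi, Kantor, Katona and Leader on codes of pairs of disjoint $k$-sets to $k$ as large as a power of $n$. Finally, we determine $P(n,k,t)$ within a factor $e^{o(k)}$ whenever $k\to\infty$ and $k=o(n)$.}

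\vspace{5mm}

\section{Packings and pairs of subsets}\label{S1}

Let $1\le t\le k\le n$, and write $[n]=\{1,\dots,n\}$. An $(n,k,t)$ {\em packing} is a family of $k$-subsets of an $n$-set, called {\em blocks}, any two of which have fewer than $t$ common points. Let $P(n,k,t)$ be the largest size of such a family, and put $r=k-t$. Thus $P(n,k,t)$ is also the largest size of a binary code of length $n$, constant weight $k$ and minimum distance at least $2r+2$. Counting $t$-sets gives
\begin{equation}\label{eq:P}
P(n,k,t)\leq P^*(n,k,t):=\binom nt\Big/\binom kt=\binom nk\Big/\binom{n-t}{r}.
\end{equation}
Erd\H os and Hanani~\cite{EH} conjectured that \eqref{eq:P} is asymptotically tight for fixed $k$ and $t$. R\"odl~\cite{Rodl} proved this by the method now called the nibble. Keevash~\cite{Keevash} showed that equality holds for all large $n$ satisfying the divisibility conditions.

Enomoto and Katona~\cite{Eno} posed a similar problem for unordered pairs of disjoint $k$-subsets of $[n]$. The {\em transportation distance} between $\{A_1,A_2\}$ and $\{B_1,B_2\}$ is
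\[
\min\{|A_1-B_1|+|A_2-B_2|,\ |A_1-B_2|+|A_2-B_1|\}.
\]
For $1\le d\le 2k\le n$, write $C(n,k,d)$ for the largest number of pairs with mutual distances at least $d$. Brightwell and Katona~\cite{BK} proved that
\begin{equation}\label{eq:C}
C(n,k,d)\leq C^*(n,k,d):=\frac{\lceil\frac{d-1}2\rceil!\,\lfloor\frac{d-1}2\rfloor!}{2\,(k!)^2}\; n(n-1)\cdots(n-2k+d).
\end{equation}
Bollob\'as, F\"uredi, Kantor, Katona and Leader~\cite{BFKKL} used a descendant of the nibble to show that \eqref{eq:C} is asymptotically tight for fixed $k$ and $d$. Exact values were found in~\cite{CKZZ}, and asymptotic and exact results for $q$-ary codes appear in~\cite{LS,WLS}. In all these papers the weight is fixed.

\section{Blocks of growing size}\label{S2}

In coding theory the weight and the distance usually grow with the length, so one would like to know how far \eqref{eq:P} and \eqref{eq:C} remain tight. For packings this question was studied by Kuzjurin~\cite{Kuz}.

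The general methods stop very early. Put $K=\binom kt$. At its natural limit the nibble leaves uncovered a proportion of about $\binom{n-t}{r}^{-1/(K-1)}$ of the $t$-sets (see the discussion by Gould and Kelly~\cite{GK}). This tends to $0$ only if $K=o(r\log n)$, which for $t=k/2$ means $k=O(\log\log n)$. The threshold for $n$ in Keevash's short proof of the existence of designs~\cite{Kshort} is $(4k)^{90k(2k)^t(6K)^2}$.

Algebraic constructions allow much larger blocks, but they are tight only at the two ends of the range of $t$. Graham and Sloane~\cite{GS} proved $P(n,k,t)\ge\binom nk/q^r$ for every prime power $q\ge n$. This misses \eqref{eq:P} by a factor of about $r!$, so it settles the case $r=1$, $k=o(n)$. Translates of the Preparata codes~\cite{Prep} do the same for $r=2$ when $n$ is a power of $4$. At the other end, the graphs of the polynomials of degree less than $t$ form a packing with $q^t$ blocks whenever $k\le q\le n/k$ (Kautz and Singleton~\cite{KS}). Here the loss is about $k^t/(k(k-1)\cdots(k-t+1))$, which is negligible for $t=o(\sqrt k)$ but exponential for $t=k/2$. Ericson and Zinoviev~\cite{EZ} used algebraic curves in the same way to improve the Gilbert bound for some $k$ proportional to $n$.

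\section{Nearly perfect packings with large blocks}\label{S3}

Our main result covers every $t$, and block sizes that are almost a power of $n$. Logarithms are natural, and asymptotic notation refers to $n\to\infty$.

\begin{thm}\label{th:main}
Uniformly for $1\le t\le k\le n^{1/(100\log\log n)}$,
\begin{equation}\label{eq:EH}
P(n,k,t)=(1-o(1))\binom nt\Big/\binom kt .
\end{equation}
\end{thm}

The proof is given in Sections~\ref{S4} and~\ref{S5}. Its only non-elementary ingredient is the existence of primes in short intervals, so it is also a new proof of R\"odl's theorem. The error term we obtain is $O((\log\log n)^{-1/12})$. For fixed $k$ this is much weaker than what is known.

In two cases $k$ can be a power of $n$.

\begin{thm}\label{th:poly}
Fix $\delta>0$. Formula \eqref{eq:EH} holds uniformly in each of the following ranges:

{\rm (i)}\, $t\le k^{1-\delta}$ and $k\le n^{c}$, where $c=c(\delta)>0$;

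{\rm (ii)} $r=k-t\ge1$ is fixed and $k\le n^{1/(r+2)-\delta}$.
\end{thm}

Part (ii) improves the Graham--Sloane bound by the full factor $r!$. It needs a second construction, described in Section~\ref{S6}, which applies to pairs as well.

\begin{thm}\label{th:pairs}
{\rm (i)} Fix $d\ge2$ and $\delta>0$. Uniformly for $d/2\le k\le n^{1/(d+1)-\delta}$,
\[ C(n,k,d)=(1-o(1))\,C^*(n,k,d). \]

{\rm (ii)} Uniformly for $k\le n^{1/(200\log\log n)}$ and $1\le d\le 2k$,
\[ C(n,k,d)\ge(1-o(1))\,C^*(n,k,d)/\sqrt{2d}. \]
\end{thm}

For still larger blocks we prove weaker estimates in Section~\ref{S8}.

\begin{thm}\label{th:large}
{\rm (i)} There is an absolute constant $c>0$ such that $P(n,k,t)\ge c\,P^*(n,k,t)/\sqrt{k-t+1}$ for all $1\le t\le k\le n^{1/3}$.

{\rm (ii)} For every $\varepsilon>0$ there are $\omega_0>0$ and $k_0$ such that $P(n,k,t)\ge e^{-\varepsilon k}P^*(n,k,t)$ whenever $k_0\le k\le\omega_0 n$ and $1\le t\le k$.
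\end{thm}

For comparison, let $t=k/2\to\infty$ and $k=o(n)$. The Gilbert bound then misses $P^*$ by a factor $2^{(1+o(1))k}$. A packing whose blocks take one point from each of $k$ classes has at most $(n/k)^t$ blocks, so it misses $P^*$ by at least $(e/2)^{(1/2+o(1))k}$. Part (ii) improves both estimates exponentially, also when $k/n$ is a small constant.

Several of our tools are classical. Inflating a design and truncating a transversal design are standard operations (see~\cite{BJL}), and averaging over the translates of a code goes back to Bassalygo and Elias. The new point in Theorem~\ref{th:main} is to truncate many times, and to let the amount of truncation depend on the current size of the block. The use of linear labels in Section~\ref{S6} is modelled on Wilson's block spreading, in the form given by Blanchard~\cite{Bla}.

To prove a uniform statement it suffices to consider an arbitrary sequence of admissible parameters with $n\to\infty$. Passing to a subsequence, we may assume that $k$ is constant or tends to infinity.

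\section{Repeated truncation}\label{S4}

Let $1\le t\le m\le s$ and $\ell\ge1$. A {\em rule} assigns a prime $q_i(X)\ge s$ to every round $i\in[\ell]$ and every integer $0\le X\le m-t$. It defines a Markov chain as follows. There are $X_0=m-t$ particles at the start. In round $i$ each of the $X_{i-1}$ living particles survives with probability $s/q_i(X_{i-1})$, independently of the others, and $X_i$ is the number of survivors.

\begin{lem}\label{le:chain}
For every rule and all integers $k'\ge k\ge t$,
\[
P(ms^\ell,k,t)\ \ge\ \Pr(k\le t+X_\ell\le k')\cdot\binom mt s^{\ell t}\Big/\binom{k'}t .
\]
\end{lem}

\begin{prooof}
Put $V_i=[m]\times[s]^i$, so that $V_i=V_{i-1}\times[s]$. Call a subset of $V_i$ {\em transversal} if its points have distinct first coordinates. We construct random families $\BB_0,\dots,\BB_\ell$, where $\BB_i$ consists of transversal subsets of $V_i$ of size at least $t$, such that
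\begin{equation}\label{eq:part}
\text{every transversal $t$-subset of $V_i$ lies in exactly one member of $\BB_i$.}
\end{equation}
Let $\BB_0=\{[m]\}$. Suppose that $\BB_{i-1}$ is given, and take $L\in\BB_{i-1}$. Put $q=q_i(|L|-t)$. Since $|L|\le m\le s\le q$, we may regard $[s]$ as a subset of $\F_q$, and we may fix distinct elements $\alpha_a\in\F_q$ for $a\in L$. Choose $\xi_a\in\F_q$ $(a\in L)$ uniformly and independently, with fresh choices for each $L$ and $i$. For every polynomial $f$ over $\F_q$ of degree less than $t$, let
\[
L_f=\{(a,y)\in L\times[s]:\ f(\alpha_a)=y+\xi_a\}.
\]
This set has at most one point above each $a\in L$, so it is transversal. Let $\BB_i$ consist of all the sets $L_f$ of size at least $t$, for all $L\in\BB_{i-1}$.

Let $T\subseteq V_i$ be a transversal $t$-set. Its projection $\overline T\subseteq V_{i-1}$ is also a transversal $t$-set, so it lies in a unique $L\in\BB_{i-1}$. By interpolation there is a unique $f$ with $T\subseteq L_f$. This proves \eqref{eq:part}.

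Observe that this $f$ is determined by $T$ and the values $\xi_a$ with $a\in\overline T$. For any other $a\in L$, the set $L_f$ has a point above $a$ if and only if $f(\alpha_a)-\xi_a\in[s]$. These $|L|-t$ events are independent and have probability $s/q$. Hence, given the earlier rounds, $|L_f|-t$ is binomial with parameters $|L|-t$ and $s/q$.

Now fix a transversal $t$-set $T\subseteq V_\ell$, and apply this observation to its projections to $V_1,\dots,V_\ell$. It follows that the size of the member of $\BB_\ell$ containing $T$ is distributed as $t+X_\ell$. There are $\binom mt s^{\ell t}$ choices for $T$. So for some outcome at least $\Pr(k\le t+X_\ell\le k')\binom mt s^{\ell t}$ of them lie in members whose size is between $k$ and $k'$. Each such member contains at most $\binom{k'}t$ of them. Choose one $k$-subset from each of these members. By \eqref{eq:part} the chosen sets are distinct and form a packing.
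\end{prooof}

\section{Steering the size of the blocks}\label{S5}

By a theorem of Ingham~\cite{Ing}, there is a $u_0$ such that
\begin{equation}\label{eq:primes}
\text{the interval $[u,u+u^{2/3}]$ contains a prime for every real $u\ge u_0$.}
\end{equation}
In this section $t\le k\le m$, and $s$ is a prime with $s\ge\max\{m^3,u_0\}$. When $X$ particles are alive, call $x=X-r$ the {\em surplus}. It starts at $m-k\ge0$, and we want it to end at $0$.

We use two kinds of rounds. To {\em wait} means to take $q=s$, so that no particle dies. To {\em aim at} $\mu$, where $0<\mu<X$, means to take the least prime $q\ge s/(1-\mu/X)$. Then \eqref{eq:primes} gives $1-\mu/X-s^{-1/3}\le s/q\le 1-\mu/X$. So the number $Z$ of deaths in such a round is binomial, with
\begin{equation}\label{eq:mean}
\mu\le \Ex Z\le\mu+ms^{-1/3}\le\mu+1.
\end{equation}
First we make the surplus small, without letting it become negative.

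\begin{lem}\label{le:coarse}
Suppose that $x_0\ge2^{12}$ and $m^{(3/4)^h}\le x_0$. There is a rule for $h$ rounds after which the surplus lies in $[0,x_0]$ with probability at least $1-4x_0^{-1/3}$.
\end{lem}

\begin{prooof}
If the surplus is $x>x_0$, aim at $\mu=x-x^{2/3}$. Otherwise wait. Say that a round of the first kind {\em fails} if $|Z-\mu|>x^{2/3}$. The variance of $Z$ is at most $\Ex Z\le x$. By \eqref{eq:mean} and Chebyshev's inequality, the probability of failure is at most $x/(x^{2/3}-1)^2\le2x^{-1/3}$. If the round does not fail, the new surplus satisfies
\[
0\le x-Z\le 2x^{2/3}\le x^{3/4}\le x/8 .
\]
Thus, up to and including the first failure, at most one round starts with surplus in any given interval $(8^jx_0,8^{j+1}x_0]$. The probability that some round fails is therefore at most $\sum_{j\ge0}2(8^jx_0)^{-1/3}=4x_0^{-1/3}$. If none fails, the final surplus is nonnegative and at most $\max\{x_0,m^{(3/4)^h}\}=x_0$.
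\end{prooof}

Then we remove the remaining surplus one particle at a time.

\begin{lem}\label{le:fine}
Suppose that $ms^{-1/3}\le\eta<1$ and that the surplus lies in $[0,x_0]$. There is a rule for $h$ further rounds after which the surplus is $0$ with probability at least $1-2h\eta^2-2x_0/(\eta h)$.
\end{lem}

\begin{prooof}
Aim at $\eta$ if the surplus is positive, and wait otherwise. In a round of the first kind $\eta\le\Ex Z\le2\eta$, so
\[
\Pr(Z\ge2)\le(\Ex Z)^2/2\le2\eta^2,\qquad \Pr(Z\ge1)\ge1-e^{-\eta}\ge\eta/2 .
\]
The surplus can become negative only if $Z\ge2$ in some round. This has probability at most $2h\eta^2$. Let $J$ be the number of rounds that start with positive surplus. At most $x_0$ of them have $Z\ge1$, so $(\eta/2)\Ex J\le x_0$. If the final surplus is positive then $J=h$, and by Markov's inequality this has probability at most $2x_0/(\eta h)$.
\end{prooof}

It remains to fit the construction into $n$ points. Given $n$, $m$ and $\ell$, put $u=(n/m)^{1/\ell}$ and let $s$ be the largest prime not exceeding $u$. Then $ms^\ell\le n$. If $u$ is large, \eqref{eq:primes} gives $s\ge u(1-u^{-1/3})$, and so
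\begin{equation}\label{eq:fit}
\binom mt s^{\ell t}\Big/\binom nt\ \ge\ \Big(1-\frac tm\Big)^t\Big(\frac su\Big)^{\ell t}\ \ge\ 1-\frac{k^2}m-k\ell u^{-1/3}.
\end{equation}

\noindent{\sc Proof} of Theorem~\ref{th:main}.\quad
Put $\kappa=n^{1/(100\log\log n)}$, so that $k\le\kappa$, and let
\[
m=\lceil\kappa^3\rceil,\quad h=\lceil4\log\log n\rceil,\quad \ell=2h,\quad x_0=h^{1/4},\quad \eta=h^{-2/3}.
\]
Let $n$ be large, and choose $u$ and $s$ as above. Then $u=\kappa^{25/2-o(1)}$, so $s\ge\kappa^{12}\ge m^3$. As $\kappa$ grows faster than any power of $h$, we have $ms^{-1/3}\le2/\kappa\le\eta$, and the right-hand side of \eqref{eq:fit} is $1-O(1/\kappa)$. Since $4\log(4/3)>1$, we also have $(3/4)^h\le1/\log n$, so $m^{(3/4)^h}\le e\le x_0$.

Use the rule of Lemma~\ref{le:coarse} in the first $h$ rounds and that of Lemma~\ref{le:fine} in the last $h$. Then
\[
\Pr(t+X_\ell=k)\ge1-4h^{-1/12}-2h^{-1/3}-2h^{-1/12}.
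\]
Lemma~\ref{le:chain} with $k'=k$ now gives $P(n,k,t)\ge(1-O(h^{-1/12}))P^*(n,k,t)$. \qed

\medskip
\noindent{\sc Proof} of Theorem~\ref{th:poly}\,(i).\quad
By Theorem~\ref{th:main} we may assume that $k\to\infty$. Fix $h\ge1$ with $3(3/4)^h\le\delta/2$, and let $c=1/(12h+3)$. Take $m=k^3$, $\ell=h$ and $x_0=k^{\delta/2}$. Then $u\ge k^{12}$, so $s\ge m^3$ and the right-hand side of \eqref{eq:fit} tends to $1$. Apply Lemma~\ref{le:coarse}, and then Lemma~\ref{le:chain} with $k'=k+\lfloor x_0\rfloor$. We get $P(n,k,t)\ge(1-o(1))\binom nt/\binom{k'}t$. Finally, $\binom kt/\binom{k'}t\ge1-tx_0/(k-t)=1-o(1)$. \qed

\section{The case of fixed distance}\label{S6}

We treat single sets and pairs together. Let $\nu\in\{1,2\}$, and consider a ground set divided into $\nu$ {\em rows} of equal size. A subset is {\em balanced} if it has $k$ points in each row. In this section $t=\nu k-r$. Put $\gamma=r!$ if $\nu=1$, and $\gamma=\lceil r/2\rceil!\lfloor r/2\rfloor!$ if $\nu=2$.

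\begin{prop}\label{prop:rows}
Fix $r\ge1$ and $\delta>0$, and let $r<k\le n^{1/(r+2)-\delta}$. There is a family of at least $(\gamma-o(1))\,n^{-r}\binom nk^\nu$ balanced subsets of $[\nu]\times[n]$, any two of which have fewer than $t$ common points.
\end{prop}

\begin{prooof}
If $r=1$ then $\gamma=1$. As in~\cite{GS}, classify the balanced sets by the sum of their second coordinates modulo $n$, and take the largest class. From now on let $r\ge2$. Fix $\varepsilon>0$, and then fix an integer $M$ so large that there is a prime $p$ with
\[
(M+r)^r/\gamma\le p\le(1+\varepsilon)M^r/\gamma .
\]
Let $Q=p^D$ be the least power of $p$ with $Q\ge n^{2/(r+2)}$, and let $q$ be the least prime with $q\ge n/(MQ)$. Then $n'=MqQ$ satisfies $n\le n'=(1+o(1))n$. Since $q$ is of order $n^{r/(r+2)}$ and $D=O(\log n)$, we have
\begin{equation}\label{eq:sizes}
k^2\le k^r=o(q),\qquad k^2D=o(Q).
\end{equation}

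{\em Types and labels.}
Let $U$ be a set with $\nu$ rows, each consisting of $M$ disjoint copies of $\F_q$. Call these copies $U_1,\dots,U_{\nu M}$. The {\em type} of an $r$-set $R\subseteq U$ is the vector $\tau(R)=(|R\cap U_j|)_{j\le\nu M}$. The number of types with prescribed row sums $r_1,\dots,r_\nu$ is
\[
\prod_{i=1}^\nu\binom{M+r_i-1}{r_i}\le\frac{(M+r)^r}{r_1!\cdots r_\nu!}\le p.
\]
So we can give each type $\tau$ a {\em label} $\lambda(\tau)\in\F_p$ in such a way that distinct types with the same row sums have distinct labels.

Put $N=(r+1)^{\nu M}$. For each $j$ and each $a\in U_j$ choose, uniformly and independently, a monic irreducible polynomial $\pi_a\in\F_p[z]$ of degree $D$ with
\[
\pi_a\equiv z^{(r+1)^{j-1}}\pmod{z^N-1}.
\]
Here $p$ and $N$ are fixed and $D\to\infty$. By Dirichlet's theorem for polynomials~\cite[Theorem 4.8]{Rosen}, every invertible residue class modulo $z^N-1$ contains $(\beta+o(1))Q/D$ monic irreducibles of degree $D$, where $\beta=\beta(p,N)>0$. Hence $\Pr(\pi_a=\pi_b)=O(D/Q)$ for $a\ne b$.

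Write $\pi_S=\prod_{a\in S}\pi_a$. If $R$ has type $\tau$, then $\pi_R\equiv z^{e(\tau)}\pmod{z^N-1}$, where $e(\tau)=\sum_j\tau_j(r+1)^{j-1}$. The numbers $e(\tau)$ are distinct and less than $N$, so these residues are linearly independent. Therefore there is a linear functional $\sigma:\F_p[z]\to\F_p$ such that
\begin{equation}\label{eq:sigma}
\sigma(\pi_R)=\lambda(\tau(R))\quad\text{for every $r$-set $R\subseteq U$.}
\end{equation}

{\em A family on $U$.}
We claim that, for some choice of the $\pi_a$, there is a family $\FF$ of at least $(1-o(1))q^{-r}\binom{Mq}k^\nu$ balanced subsets of $U$ with the following properties.

(a) For each $B\in\FF$, the polynomials $\pi_a$ $(a\in B)$ are distinct.

(b) If $B,B'\in\FF$ contain a $t$-set $T$ and $\tau(B-T)=\tau(B'-T)$, then $B=B'$.

For $S\subseteq U$ let $F_{S,j}=\prod_{a\in S\cap U_j}(z-a)\in\F_q[z]$. For balanced $B$, the tuple $\Phi(B)=(F_{B,j})_j$ determines $B$. It lies in the vector space $E$ of $\nu M$-tuples of polynomials of degree at most $k$. If $B$ and $B'$ contain $T$ and $\tau(B-T)=\tau(B'-T)=\tau$, then $\Phi(B)-\Phi(B')$ lies in the $r$-dimensional subspace
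\[
E_{T,\tau}=\{(F_{T,j}\,g_j)_j:\ \deg g_j<\tau_j\text{ for all }j\},
\]
where $g_j=0$ if $\tau_j=0$. Choose a linear map $H:E\to\F_q^r$ and a vector $v\in\F_q^r$, uniformly and independently. The probability that $H$ is not injective on a given $r$-dimensional subspace is at most $\frac{q^r-1}{q-1}q^{-r}<\frac1{q-1}$.

Put a balanced set $B$ into $\FF$ if its polynomials $\pi_a$ are distinct, $H$ is injective on $E_{T,\tau(B-T)}$ for every $t$-set $T\subseteq B$, and $H\Phi(B)=v$. Then (a) and (b) hold. By \eqref{eq:sizes}, each $B$ belongs to $\FF$ with probability at least
\[
q^{-r}\Big(1-O(k^2D/Q)-\binom{\nu k}r\frac1{q-1}\Big)=(1-o(1))q^{-r}.
\]
This proves the claim.

{\em Lifting the family.}
We now replace each point of $U$ by $Q$ points, so that any $t$ points of a block reveal the label of the missing part. The new ground set consists of the pairs $(a,y)$, where $a\in U$ and $y\in\F_p[z]$ has degree less than $D$. Each row has $n'$ points.

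For a rational function $g$ over $\F_p$, let $[g]$ be the coefficient of $z^{-1}$ in its expansion in descending powers of $z$. Let $B\in\FF$. The bilinear form $(Y,A)\mapsto[YA/\pi_B]$ on the polynomials of degree less than $\deg\pi_B$ is nondegenerate: for $Y\ne0$, take $A=z^{\deg\pi_B-1-\deg Y}$. Hence there is a polynomial $Y_B$ with $[Y_BA/\pi_B]=\sigma(A)$ whenever $\deg A<\deg\pi_B$. For every $f\in\F_p[z]$ of degree less than $tD-1$, put $Y=Y_B+f$ and form the balanced block
\[
\{(a,\ Y\bmod\pi_a):\ a\in B\}.
\]
If $T\subseteq B$ is a $t$-set then $[f/\pi_T]=0$, so \eqref{eq:sigma} gives
\begin{equation}\label{eq:label}
[Y/\pi_T]=[Y_B\,\pi_{B-T}/\pi_B]=\sigma(\pi_{B-T})=\lambda(\tau(B-T)).
\end{equation}

Suppose that the blocks given by $(B,f)$ and $(B',f')$ have $t$ common points, and write $Y'=Y_{B'}+f'$. These points lie above a $t$-set $T\subseteq B\cap B'$. By (a) we have $Y\equiv Y'\pmod{\pi_T}$, so $[Y/\pi_T]=[Y'/\pi_T]$. By \eqref{eq:label}, the types of $B-T$ and $B'-T$ have the same label. They also have the same row sums, so they are equal. Now (b) gives $B=B'$. Then $f\equiv f'\pmod{\pi_T}$, and comparing degrees shows that $f=f'$.

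We have obtained $|\FF|\,Q^t/p$ blocks, any two with fewer than $t$ common points. Since $k^2=o(q)$, we have $\binom{Mq}kQ^k=(1-o(1))\binom{n'}k$. So the proportion of balanced sets that are blocks is at least
\[
\frac{1-o(1)}{p\,(qQ)^r}=(1-o(1))\frac{M^r}{p\,n^r}\ge(1-o(1))\frac{\gamma}{(1+\varepsilon)n^r}.
\]
If we keep $n$ random points of each row, the expected proportion stays the same. As $\varepsilon$ was arbitrary, the proposition follows.
\end{prooof}

Theorem~\ref{th:poly}\,(ii) is the case $\nu=1$, because $\binom{n-t}r=(1+o(1))n^r/r!$.

\medskip
\noindent{\sc Proof} of Theorem~\ref{th:pairs}\,(i).\quad
For constant $k$ this is the theorem of~\cite{BFKKL}, so let $k\to\infty$. Take the family of Proposition~\ref{prop:rows} with $\nu=2$ and $r=d-1$, and permute the two rows independently at random. Each member becomes an ordered pair $(A_1,A_2)$ of independent, uniformly random $k$-subsets of $[n]$. Let $\phi(A)$ be the number of elements of $A$ not exceeding $n/2$. Keep the pair if
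\[
A_1\cap A_2=\emptyset\quad\text{and}\quad \phi(A_2)-\phi(A_1)>r .
\]
The first condition holds with probability $1-o(1)$, since $k^2=o(n)$. The variables $\phi(A_1)$ and $\phi(A_2)$ are independent and have the same hypergeometric distribution, in which every value has probability $O(k^{-1/2})$. So a pair is kept with probability $\frac12-o(1)$. For some outcome we keep at least $(\frac\gamma2-o(1))n^{-r}\binom nk^2=(1-o(1))C^*(n,k,d)$ pairs.

Let $(A_1,A_2)$ and $(B_1,B_2)$ be two of them. The proposition gives $|A_1-B_1|+|A_2-B_2|>r$. Any two $k$-sets satisfy $|A-B|\ge|\phi(A)-\phi(B)|$, and therefore
\[
|A_1-B_2|+|A_2-B_1|\ge\phi(B_2)-\phi(A_1)+\phi(A_2)-\phi(B_1)>2r.
\]
Thus the distance of the two unordered pairs is at least $d$. \qed

\section{Pairs at an arbitrary distance}\label{S7}

\noindent{\sc Proof} of Theorem~\ref{th:pairs}\,(ii).\quad
Put $r=d-1$, $t=2k-r$ and $\kappa=n^{1/(200\log\log n)}$. Take an odd prime $q\in[\kappa^3,2\kappa^3]$, and let $N=\lfloor2n/(q(q-1))\rfloor$. The ground set $W$ consists of the triples $(a,\{b,-b\},y)$ with $a,b\in\F_q$, $b\ne0$ and $y\in[N]$. Thus $|W|\le n$. For each point $x=(a,\{b,-b\},y)$ choose $b(x)\in\{b,-b\}$ uniformly and independently.

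Select one polynomial from each pair $\{f,-f\}$ of nonzero polynomials over $\F_q$ of degree less than $t$. For a selected $f$, let $W_f$ be the set of points $(a,\{b,-b\},y)$ with $f(a)=\pm b$. Then $|W_f|\ge(q-t)N\ge n^{2/3}$ for large $n$. So Theorem~\ref{th:main} applies to blocks of size $2k$ in $W_f$, and gives a $(|W_f|,2k,t)$ packing with at least $(1-o(1))((q-t)N)^t\,r!/(2k)!$ blocks. Apply an independent random permutation of $W_f$ to this packing.

Split each block into the set $A_1$ of its points with $f(a)=b(x)$ and the set $A_2$ of its points with $f(a)=-b(x)$. Keep $\{A_1,A_2\}$ if $|A_1|=|A_2|=k$ and the $2k$ points have distinct first coordinates. This happens with probability $(1-O(k^2/q))\binom{2k}k4^{-k}$.

Suppose that kept pairs $\{A_1,A_2\}$ and $\{B_1,B_2\}$, coming from $f$ and $g$, have distance at most $r$. Then $|A_1\cap B_1|+|A_2\cap B_2|\ge t$ or $|A_1\cap B_2|+|A_2\cap B_1|\ge t$. In the second case $f+g$ has $t$ roots, so $g=-f$, contrary to the selection. In the first case $f=g$. The two blocks then belong to one packing and share $t$ points, so the pairs coincide.

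Since $(q(q-t)N)^t=(1+o(1))(2n)^t$, the expected number of kept pairs is at least
\begin{align*}
(1-o(1))\,\frac{q^t-1}2\cdot\frac{((q-t)N)^t\,r!}{(2k)!}\binom{2k}k4^{-k}
&=(1-o(1))\frac{n^t\,r!}{2^{r+1}(k!)^2}\\
&=(1-o(1))\,2^{-r}\binom r{\lfloor r/2\rfloor}C^*(n,k,d).
\end{align*}
It remains to note that $2^{-r}\binom r{\lfloor r/2\rfloor}\ge1/\sqrt{2(r+1)}$. \qed

\section{Larger blocks, a single round}\label{S8}

Again let $r=k-t$. If there is only one round of truncation, any code can be used.

\begin{lem}\label{le:one}
Let $\Code\subseteq\F_q^m$ be a code in which any two words agree in fewer than $t$ positions. If $t\le k\le m$, $s\le q$ and $ms\le n$, then
\[
P(n,k,t)\ge|\Code|\binom mk\Big(\frac sq\Big)^k\Big(1-\frac sq\Big)^{m-k}.
\]
\end{lem}

\begin{prooof}
Choose $s$-sets $S_1,\dots,S_m\subseteq\F_q$ uniformly and independently. A word $f\in\Code$ gives the subset $\{(a,f_a):f_a\in S_a\}$ of the $ms$-element set $\bigcup_a\{a\}\times S_a$. Sets coming from different words share fewer than $t$ points. The right-hand side is the expected number of words whose set has size $k$.
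\end{prooof}

\noindent{\sc Proof} of Theorem~\ref{th:large}.\quad
The case $r=0$ is trivial, so let $r\ge1$.

(i) We may assume that $n$ is large. Put $v=n/r$, so that $v\ge n^{2/3}\ge k^2$. Let $m=\lfloor v\rfloor$ and $s=r$, let $q$ be the least prime with $q\ge v$, and put $\theta=r/q\le1/k$. Apply Lemma~\ref{le:one} to a Reed--Solomon code of length $m$ with $q^t$ words. This gives
\[
\frac{P(n,k,t)}{P^*(n,k,t)}\ge\frac{\binom mtr^t}{\binom nt}\cdot\binom{m-t}r\theta^r(1-\theta)^{m-k}.
\]
The first factor is at least $(1-tr/n)^t\ge1-k^3/(4n)\ge3/4$. Put $\mu=(m-k)\theta$. By \eqref{eq:primes} we have $\mu=r(1-\rho)$ with $0\le\rho=O(v^{-1/3})$, so $r\rho^2=O(1)$. Also $\mu\theta\le1$. Using $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$ twice, we see that the second factor is at least
\[
\frac{\mu^r}{r!}\,e^{-\mu-\mu\theta}\ \ge\ \frac{r^re^{-r}}{r!}\,e^{-r\rho^2-1}.
\]
By Stirling's formula this is at least a positive constant times $r^{-1/2}$.

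(ii) It suffices to show that $P(n,k,t)\ge e^{-o(k)}P^*(n,k,t)$ if $k\to\infty$ and $\omega=k/n\to0$. Let $p$ be the least prime with $p^2\ge n/r$, and put
\[
q=p^2,\qquad s=\lceil\omega^{-3/4}\rceil,\qquad m=\lfloor n/s\rfloor .
\]
Then $q=(1+o(1))n/r$, $q\ge1/\omega$ and $m=(1+o(1))k\omega^{-1/4}$. In particular $s=o(q)$, $k=o(m)$ and $ms=(1-o(1))n$.

There is a code $\Code$ as in Lemma~\ref{le:one} with $|\Code|\ge q^{t-g}$ and $g=O(m/p)$. If $m\le q$, take a Reed--Solomon code and $g=0$. If $m>q$, we use the following fact~\cite{Ogg,TVZ}: for a prime $N\ne p$, the modular curve $X_0(N)$ over $\F_{p^2}$ has genus $g\le(N+1)/12$ and at least $(p-1)(N+1)/12$ rational points. Choose a prime $N$ between $12m/(p-1)$ and $24m/(p-1)$. Then $N>p$, and the curve has at least $m+1$ rational points. Evaluate at $m$ of them the functions that are regular except for a pole of order at most $t-1$ at another one. By the Riemann--Roch theorem there are at least $q^{t-g}$ such functions, and two of them agree in at most $t-1$ of the $m$ points.

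Now $g\log q=O(kq^{-1/4}\log q)=o(k)$. Furthermore,
\[
\binom mks^k=e^{o(k)}\frac{n^k}{k!},\qquad q^{-r}=e^{o(k)}\Big(\frac rn\Big)^r,\qquad\Big(1-\frac sq\Big)^{m-k}=e^{-r+o(k)}.
\]
Lemma~\ref{le:one} and Stirling's formula give
\[
P(n,k,t)\ge e^{-o(k)}\,\frac{n^t(r/e)^r}{k!}=e^{-o(k)}\,\frac{n^t\,r!}{k!}\ge e^{-o(k)}P^*(n,k,t).
\]
This completes the proof. \qed

\section{Open problems}

The factor $\log\log n$ in Theorem~\ref{th:main} comes from the number of rounds in Section~\ref{S5}. We were able to remove it only in the two cases of Theorem~\ref{th:poly}.

\begin{prob}
Is there an absolute constant $c>0$ such that \eqref{eq:EH} holds uniformly for $t\le k\le n^c$?
\end{prob}

Such a $c$ cannot exceed $1/2$. For $t=2$ and $k=\lceil2\sqrt n\,\rceil$, Johnson's bound~\cite{John} gives $P(n,k,2)=O(\sqrt n)$, while $P^*(n,k,2)$ is of order $n$.

\begin{prob}
Can the factor $\sqrt{2d}$ be removed from Theorem~\ref{th:pairs}\,{\rm (ii)}?
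\end{prob}

\end{document}
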